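# A short proof that wild knots are harder to classify than countable structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov proved that equivalence of wild knots lies strictly above isomorphism of countable structures in the Borel reducibility order. We give a short proof of the full theorem. The homeomorphisms in the main reduction come from one uniform convergence estimate, and the knots are distinguished by van Kampen's theorem and dihedral quotients of torus knot groups.

## 1. Introduction

A *knot* is a subset of $S^3$ homeomorphic to a circle. The space of knots carries the Hausdorff metric. Two knots are *equivalent* if a homeomorphism of $S^3$ takes one onto the other, and $E_K$ denotes this relation.

Let $\mathbb N=\{1,2,\dots\}$, and let $\cong_{\mathrm{LO}}$ be isomorphism of linear orders on $\mathbb N$. With $S^1\subset\mathbb C$, define $E^*$ on $(S^1)^{\mathbb N}$ by
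$$\theta\,E^*\,\theta'\iff|\theta_n-\theta'_n|\to0 .$$

**Theorem** (Kulikov [K]).

* **(A)** *$E^*$ is continuously reducible to $E_K$, by knots whose complements are all homeomorphic.*
* **(B)** *$\cong_{\mathrm{LO}}$ is continuously reducible to $E_K$.*
* **(C)** *For every countable vocabulary, isomorphism of countable structures is Borel reducible to $E_K$, and $E_K$ is not Borel reducible to it.*

**Previous work.** Parts (A) and (B) correspond to Theorems 4.1 and 3.1 of [K] and its closing remark. Nanyes [N] had earlier found inequivalent wild knots with homeomorphic complements. To my knowledge the proof in [K] is the only one in the literature; later accounts such as [M, IW] quote the result.

I keep Kulikov's geometric plan. For (A), one ties the $n$-th knot at position $x_n$ in the $n$-th of a nested sequence of tubes, slides the tubes, and uses a fixed dense set of positions as markers. For (B), one arranges arcs with a single wild point along a linear order.

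**What is new.** The contribution is the proof, which is simpler in three ways.

1. *Equivalence.* In [K], the tubes have uniformly controlled bilipschitz constants. A long sequence of estimates on path metrics and iterated compositions then shows that the limiting map preserves Cauchy sequences. Here the distortion of the tubes need not be bounded. The homeomorphism is written down directly, and its continuity follows from the single estimate (2).
2. *Inequivalence.* In [K], one develops a notion of "strong component" of a wild arc, defined through all nearby tame arcs, and compares prime summands. Here each summand is located by a dihedral quotient of the fundamental group. Topological invariance is automatic, and prime decomposition is not used.
3. *Linear orders.* Direct formulas replace the recursive placement of intervals and the successive extensions of homeomorphisms. The required wild arc comes from the construction for (A).

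Dihedral quotients of knot groups are Fox's colourings [F]. Proving wildness by nonabelian finite quotients goes back to Fox and Artin [FA]. Infinite sums with one wild point go back to the Wilder arcs [FH].

The proofs of (A) and (B) use only tubular neighbourhoods, van Kampen's theorem, and two textbook facts [R]:

* The first homology of a smooth knot complement is $\mathbb Z$, generated by a meridian.
* For odd $p$, the $(2,p)$ torus knot has group $\langle\alpha,\beta\mid\alpha^2=\beta^p\rangle$.

As in [K], part (C) follows from (A), (B) and general theorems of Friedman–Stanley and Hjorth, stated in Section 7. No result of [K] is used.

## 2. The knots

Write $S^3=(\mathbb R\times\mathbb C)\cup\{\infty\}$ and identify $t\in\mathbb R$ with $(t,0)$. Let $D\subset\mathbb C$ be the closed unit disc. Put $T=\mathbb R\times D$, and $T_I=I\times D$ for an interval $I$.

Let $p_n$ be the $n$-th odd prime. By thickening a knotted arc, fix a smooth embedding $e_n\colon T\to\operatorname{int}T$ such that

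* $e_n(t,z)=(t,z/2)$ for $|t|\ge1$, and $e_n$ maps $T_{(-1,1)}$ into itself;
* $e_n(\mathbb R)\cup\{\infty\}$ is a $(2,p_n)$ torus knot.

For $x\in[0,1]^{\mathbb N}$ and scales $r_n>0$ chosen below, define
$$g_n^x(t,z)=x_n+r_n\,e_n\Big(\frac{t-x_n}{r_n},z\Big),\qquad G_n^x=g_1^x\circ\dots\circ g_n^x,\qquad G_0^x=\mathrm{id}_T .$$

Each $g_n^x$ is Lipschitz, and changing $x$ only conjugates it by a translation. So once $r_1,\dots,r_{n-1}$ are chosen, $G^x_{n-1}$ has a Lipschitz constant $\Lambda_{n-1}\ge1$ independent of $x$. Take $\Lambda_0=1$ and set
$$r_n=4^{-n}/\Lambda_{n-1}.$$

We omit the superscript $x$ when it is fixed. With $J_n=[x_n-r_n,x_n+r_n]$, we have
$$g_n(t,z)=(t,r_nz/2)\ \text{ for }t\notin J_n,\qquad g_n(T_{J_n})\subset J_n\times r_nD. \tag{1}$$

**Lemma 1.** *The limit $f^x(t)=\lim_nG_n^x(t,0)$ exists. For all $n\ge0$ and $(t,z)\in T$,*
$$|G^x_n(t,z)-f^x(t)|\le7\cdot4^{-n}, \tag{2}$$
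$$f^x(t)\in G^x_n\big([t-4^{-n},t+4^{-n}]\times\tfrac12D\big). \tag{3}$$
*The map $f^x$ is an embedding with image $\bigcap_nG_n^x(T)$. The set $K^x=f^x(\mathbb R)\cup\{\infty\}$ is a knot that depends continuously on $x$.*

*Proof.* By (1), $|g_n(t,z)-(t,0)|\le3r_n$. Hence
$$|G_n(t,z)-G_{n-1}(t,0)|\le3\cdot4^{-n}.$$
Taking $z=0$ shows that $G_n^x(t,0)$ converges uniformly in $(x,t)$, with error at most $4^{-n}$. In particular $f^x(t)$ is jointly continuous. The same inequality shows that $G_n(\{t\}\times D)$ has diameter at most $6\cdot4^{-n}$, which also holds for $n=0$. This gives (2).

Each $g_k$ changes first coordinates by at most $2\cdot4^{-k}$. So for $m>n$, the point $g_{n+1}\cdots g_m(t,0)$ lies in the compact set $[t-4^{-n},t+4^{-n}]\times\frac12D$. Applying $G_n$ and letting $m\to\infty$ gives (3).

Since every $G_n$ is injective, (3) shows that $f$ is injective. Also $f(t)=t$ outside $[-1,2]$. So $f$ extends to an embedding of the circle $\mathbb R\cup\{\infty\}$, varying continuously with $x$. Finally, $f(\mathbb R)\subset\bigcap_nG_n(T)$ by (3). The reverse inclusion follows from (2), because $f(\mathbb R)$ is closed. ∎

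We cut the complement of $K^x$ into *shells*. Put
$$X_0=\mathbb R^3\setminus\operatorname{int}T,\qquad Q_n=T\setminus g_n(\operatorname{int}T),\qquad X_n=G_{n-1}(Q_n)\quad(n\ge1).$$
The shells $X_n$ are closed in $\mathbb R^3$. By Lemma 1 they form a locally finite cover of $S^3\setminus K^x$. Consecutive shells meet in the annulus $X_n\cap X_{n+1}=G_n(\partial T)$, and all other pairs are disjoint.

## 3. Sliding the shells

**Proposition 2.** *For all $x,y\in[0,1]^{\mathbb N}$, the complements of $K^x$ and $K^y$ are homeomorphic. If $y_n-x_n\to0$, then $K^x$ and $K^y$ are equivalent.*

*Proof.* Put $d_0=0$ and $d_n=y_n-x_n$. Let $\delta_n\colon[0,1]\to\mathbb R$ equal $d_n$ on $[0,\frac12]$ and be affine on $[\frac12,1]$, with $\delta_n(1)=d_{n-1}$. The shear
$$\tau_n(t,z)=(t+\delta_n(|z|),z)$$
is a homeomorphism of $T$. It satisfies $\tau_ng_n^x(t,z)=g_n^y(t+d_n,z)$, so it maps $Q_n^x$ onto $Q_n^y$. Define
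$$h=\mathrm{id}\ \text{ on }X_0,\qquad h=G_{n-1}^y\circ\tau_n\circ(G_{n-1}^x)^{-1}\ \text{ on }X_n^x .$$
For $|z|=1$, the formulas on $X_n^x$ and $X_{n+1}^x$ both send $G_n^x(t,z)$ to $G_n^y(t+d_n,z)$. So $h$ is a homeomorphism between the complements.

Now suppose $d_n\to0$. Extend $h$ to a bijection of $S^3$ by $h(f^x(t))=f^y(t)$ and $h(\infty)=\infty$. By compactness it suffices to prove that $h$ is continuous. Its restriction to $K^x$ is continuous. It is continuous at $\infty$ because, by (2), it moves points of $\mathbb R^3$ a bounded distance.

It remains to consider points $u_j\notin K^x$ with $u_j\to f^x(t)$. Each shell is closed in $\mathbb R^3$ and misses $f^x(t)$. So for large $j$ we can write
$$u_j=G^x_{n_j-1}(t_j,z_j)\in X^x_{n_j},\qquad n_j\to\infty .$$
By (2), $f^x(t_j)\to f^x(t)$. Since $f^x$ is an embedding, $t_j\to t$. Since $d_n\to0$, also $t_j'=t_j+\delta_{n_j}(|z_j|)\to t$. By (2) again,
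$$h(u_j)=G^y_{n_j-1}(t_j',z_j)\to f^y(t).\qquad∎$$

## 4. Locating the summands

Let $\Delta_n$ be the dihedral group of order $2p_n$, and let $K$ be a knot. Say that a set $U\subset S^3$ **detects $n$** if, for some base point in $U\setminus K$, some composite of homomorphisms
$$\pi_1(U\setminus K)\longrightarrow\pi_1(S^3\setminus K)\longrightarrow\Delta_n$$
is onto, where the first map is induced by inclusion. Homeomorphisms of triples $(S^3,K,U)$ preserve this property.

Let $\Gamma_n=\langle\alpha,\beta\mid\alpha^2=\beta^{p_n}\rangle$.

**Lemma 3.** *$\Gamma_n$ maps onto $\Delta_n$. For $k\ne n$, every homomorphism $\Gamma_k\to\Delta_n$ has cyclic image.*

*Proof.* For the first claim, send $\alpha$ to a reflection and $\beta$ to a nontrivial rotation.

Proper subgroups of $\Delta_n$ are cyclic, so for the second claim we need only exclude a surjection. As $\Delta_n$ has trivial centre, a surjection would kill the central element $\beta^{p_k}$. Since $p_k$ is prime to $2p_n$, it would kill $\beta$. Its image would then be cyclic, a contradiction. ∎

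Call a 3-manifold $Y$ a *chain* if it is a locally finite union of connected submanifolds $Y_0,Y_1,\dots$, each closed in $Y$, such that:

* consecutive pieces meet in a bicollared annulus, and other pairs are disjoint;
* the inclusion of each such annulus into either adjacent piece is an isomorphism on $H_1$.

**Lemma 4.** *Let $Y$ be a chain.*

*(a) Every homomorphism defined on some $\pi_1(Y_n)$ extends to $\pi_1(Y)$.*

*(b) A homomorphism on $\pi_1(Y)$ that has cyclic image on each piece has cyclic image.*

*Proof.* Starting from $Y_n$, attach the pieces $Y_{n-1},\dots,Y_0,Y_{n+1},Y_{n+2},\dots$ one at a time, moving base points along paths as usual. By van Kampen's theorem, attaching a piece $P$ to the current union $Z$ along an annulus $A$ gives the group
$$\pi_1(Z)*_{\pi_1(A)}\pi_1(P).$$

Abelianization retracts $\pi_1(P)$ onto $\pi_1(A)\cong\mathbb Z$. So every homomorphism on $\pi_1(Z)$ extends over this group. Moreover, a homomorphism with cyclic image on $\pi_1(P)$ has the same image on $\pi_1(P)$ as on $\pi_1(A)$, so attaching $P$ does not enlarge its image.

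Every compact subset of $Y$ lies in finitely many pieces. So $\pi_1(Y)$ is the direct limit of these groups, and both claims follow. ∎

The shells make $S^3\setminus K^x$ a chain. Indeed, $X_0$ deformation retracts to $\partial T$. For $n\geq1$, the complement of the torus knot $g_n(\mathbb R)\cup\{\infty\}$ deformation retracts to $Q_n$, radially inside $g_n(T)$ and outside $T$. Thus $\pi_1(Q_n)\cong\Gamma_n$. Both boundary annuli of $Q_n$ contain meridians, as one sees in any plane $\{t\}\times\mathbb C$ with $t\notin J_n$.

Away from $J_n$, the set $Q_n$ is a product. So for a compact interval $I$:

* **(i)** if $J_n\subset I$, then $Q_n\cap T_I$ is a deformation retract of $Q_n$;
* **(ii)** if $J_n\cap I=\varnothing$, then $Q_n\cap T_I$ is the product of $I$ and an annulus.

**Proposition 5.** *Suppose $x_n\to t$ along an infinite set $N\subset\mathbb N$. Then $f^x(t)$ is the only point of $K^x$ each of whose neighbourhoods detects infinitely many $n\in N$.*

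*Proof.* Let $U$ be a neighbourhood of $f(t)$. By (2) and the continuity of $f$, for all large $n\in N$ it contains $G_{n-1}(Q_n\cap T_{J_n})$. By (i), this set is a deformation retract of $X_n$. By Lemmas 3 and 4(a), there is a surjection $\pi_1(X_n)\to\Delta_n$ that extends to $\pi_1(S^3\setminus K^x)$. So $U$ detects $n$.

Near $\infty$ the knot is the axis. So $\infty$ has a neighbourhood $U$ with $\pi_1(U\setminus K^x)\cong\mathbb Z$, which detects nothing.

Now consider $f(s)$ with $s\ne t$. The lengths of the $J_k$ are summable, so almost every real number lies in only finitely many $J_k$. Choose two such numbers $a<s<b$ with $t\notin I=[a,b]$. Take $m$ so large that
$$a,b\notin J_k\ \text{ for all }k>m,\qquad[s-4^{-m},s+4^{-m}]\subset(a,b).$$
By (3), $U=G_m(T_I)$ is a neighbourhood of $f(s)$.

For $k>m$, the interval $J_k$ is contained in $I$ or disjoint from it. So $g_k^{-1}(T_I)=T_I$ by (1), and therefore
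$$U\cap G_k(T)=G_k(T_I)\qquad(k\ge m). \tag{4}$$
By (4), (i) and (ii), $U\setminus K^x$ is a chain with pieces $G_{k-1}(Q_k\cap T_I)$ for $k>m$, joined along the annuli $G_k(I\times\partial D)$. The piece with index $k$ has group $\Gamma_k$ if $J_k\subset I$, and $\mathbb Z$ otherwise.

For all large $n\in N$ we have $J_n\cap I=\varnothing$. For these $n$, Lemmas 3 and 4(b) show that every homomorphism $\pi_1(U\setminus K^x)\to\Delta_n$ has cyclic image. So $U$ detects only finitely many $n\in N$. ∎

## 5. Proof of (A)

Fix a dense sequence $(q_k)$ in $[0,1]$. To $\theta\in(S^1)^{\mathbb N}$ assign the sequence $x$ given by
$$x_{3k}=q_k,\qquad x_{3k-1}=\frac{1+\operatorname{Re}\theta_k}2,\qquad x_{3k-2}=\frac{1+\operatorname{Im}\theta_k}2 .$$
The map $\theta\mapsto K^x$ is continuous by Lemma 1. If $y$ is assigned to $\theta'$, then $\theta\,E^*\,\theta'$ holds exactly when $y_n-x_n\to0$. By Proposition 2, the complements of $K^x$ and $K^y$ are always homeomorphic, and $\theta\,E^*\,\theta'$ implies that the knots are equivalent.

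Conversely, let $h$ be a homeomorphism of $S^3$ taking $K^x$ onto $K^y$. Proposition 5 gives:
$$\text{if }x_n\to s\text{ and }y_n\to t\text{ along the same infinite set, then }h(f^x(s))=f^y(t). \tag{5}$$
Applying (5) to sets of indices divisible by $3$ gives $h(f^x(s))=f^y(s)$ for every $s\in[0,1]$.

If $y_n-x_n\not\to0$, then by compactness $x_n\to s$ and $y_n\to t$ along some infinite set, with $s\ne t$. Now (5) gives $f^y(s)=h(f^x(s))=f^y(t)$. This contradicts the injectivity of $f^y$. ∎

## 6. Proof of (B)

A point of a knot $K$ is *flat* if it has an open neighbourhood $U$ with $(U,U\cap K)\cong(\mathbb R^3,\mathbb R)$. Otherwise it is *wild*. The wild points form a closed set, and equivalences preserve them.

**An arc with one wild point.** Take $x=(0,0,\dots)$ and write $f=f^x$. By Proposition 5, no neighbourhood $U$ of $w=f(0)$ has $U\setminus K^x$ homotopy equivalent to a circle. So $w$ is wild.

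For $s\ne0$, take $I$ and $m$ as in the proof of that proposition, with $m$ so large that $J_k\cap I=\varnothing$ for all $k>m$. By (1) and (4), $G_m(T_I)\cap K^x=G_m(I\times\{0\})$. So $f(s)$ is flat.

All the $J_n$ lie in $J_1=[-\frac14,\frac14]$. Hence $f(t)=t$ outside $J_1$, and $f(J_1)\subset J_1\times\frac14D$. So the arc $f([-1,1])$ joins the tips of the double cone
$$C=\{(t,z):|t|+|z|\le1\},$$
lies otherwise in its interior, and is straight near its ends.

**The knot of an order.** For a linear order $L$ on $\mathbb N$, put
$$a_n=\sum_{m<_Ln}2^{-m},\qquad I_n=(a_n,a_n+2^{-n}).$$
These intervals are disjoint and ordered as in $L$. Their total length is $1$, so their union is dense in $[0,1]$. The similarity
$$\sigma_n(t,z)=a_n+2^{-n-1}(t+1,z)$$
takes $(-1,1)$ onto $I_n$. Replace each $I_n$ by a scaled copy of our arc; that is, define
$$\gamma_L(t)=t+\sum_n\big(\sigma_nf\sigma_n^{-1}(t)-t\big),\qquad K_L=\gamma_L(\mathbb R)\cup\{\infty\}.$$

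The $n$-th summand vanishes off $I_n$, has norm at most $2^{-n}$, and is continuous in $(L,t)$. The map $\gamma_L$ embeds each $I_n$ in $I_n\times\mathbb C$ and fixes all other points of $\mathbb R$. So $K_L$ is a knot that depends continuously on $L$.

**Isomorphic orders give equivalent knots.** Let $\iota\colon L\to L'$ be an isomorphism, and mark objects belonging to $L'$ with a prime. Map each $I_n$ onto $I'_{\iota(n)}$ by the increasing affine map. This is an increasing bijection between dense subsets of $(0,1)$. It therefore extends to a homeomorphism $\varphi$ of $\mathbb R$ that is the identity outside $(0,1)$.

Let $\rho(t)$ be the distance from $t$ to $\mathbb R\setminus\bigcup_nI_n$, so that
$$\sigma_n(C)=\{(t,z):t\in\overline{I_n},\ |z|\le\rho(t)\}.$$
Let $\psi_t$ be the radial homeomorphism of $\mathbb C$ that scales the disc of radius $\rho(t)$ onto the disc of radius $\rho'(\varphi(t))$, and adds $\rho'(\varphi(t))-\rho(t)$ to the modulus of every point outside it. The two radii vanish together, and in that case $\psi_t$ is the identity.

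Put $H(t,z)=(\varphi(t),\psi_t(z))$. This bijection of $\mathbb R^3$ is clearly continuous where $\rho(t)>0$. It is also continuous where $\rho(t)=0$, because
$$|\psi_t(z)-z|\le|\rho'(\varphi(t))-\rho(t)|.$$
It moves points a bounded distance, so it extends to a homeomorphism of $S^3$. On $\sigma_n(C)$ it equals $\sigma'_{\iota(n)}\sigma_n^{-1}$, and on the axis it equals $\varphi$. Hence $H(K_L)=K_{L'}$.

**Recovering the order.** The wild set of $K_L$ is the closure of $\{\sigma_n(w):n\in\mathbb N\}$. It contains this closure because each $\sigma_n(w)$ is wild. Any other point of $K_L$ has a neighbourhood meeting only finitely many cones, since their diameters tend to $0$. So either the point is interior to a cone, or $K_L$ coincides with the axis near it. In both cases it is flat.

Thus the isolated points of the wild set are exactly the $\sigma_n(w)$, and they occur along $\gamma_L$ in the order $L$.

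To mark a starting point and a direction on the knot, replace $L$ by
$$L^*=3+\mathbb Q+4+\mathbb Q+\sum_{l\in L}(2+\mathbb Q),$$
where $2,3,4$ denote finite orders of those sizes. Identify the underlying set of $L^*$, which does not depend on $L$, with $\mathbb N$. Then $L\mapsto K_{L^*}$ is continuous and sends isomorphic orders to equivalent knots.

Call two isolated wild points of $K_{L^*}$ *adjacent* if one of the two arcs between them contains no other isolated wild point. Since $L^*$ has no greatest element, this means that they are consecutive in $L^*$. So the nontrivial components of the adjacency graph are one triple, one quadruple, and one pair for each $l\in L$.

There is exactly one direction around the knot in which, starting from the triple, one meets the quadruple before any pair. In that direction the pairs occur in order type $L$. This description is invariant under equivalence of knots. So if $K_{L^*}$ and $K_{(L')^*}$ are equivalent, then $L\cong L'$. ∎

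## 7. Proof of (C)

We use the same two general theorems as [K].

* **Friedman–Stanley [FS].** For every countable vocabulary, isomorphism of structures on $\mathbb N$ is Borel reducible to $\cong_{\mathrm{LO}}$.
* **Hjorth [H, Corollary 3.19].** Let a Polish group act continuously on a Polish space. Suppose the action is *turbulent*: every orbit is dense and meagre, and every local orbit is somewhere dense. Then its orbit equivalence relation is not Borel reducible to isomorphism of countable structures.

Here a *local orbit* of a point $\theta$ is the set of points reachable from $\theta$ by finitely many steps from a given identity neighbourhood, without leaving a given open set $U\ni\theta$.

The first theorem and (B) give the first half of (C). For the second half, by (A) it suffices to recall the standard check that $E^*$ comes from a turbulent action.

The relation $E^*$ is induced by the translation action of $\{c\in(S^1)^{\mathbb N}:c_n\to1\}$, which is a Polish group in the supremum metric. This subgroup is dense in $(S^1)^{\mathbb N}$. It is covered by the closed nowhere dense sets $\{c:|c_n-1|\le1\text{ for all }n\ge m\}$, $m\in\mathbb N$. So all orbits are dense and meagre.

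Given $\theta\in U$, shrink $U$ to a basic open product of connected sets containing $\theta$. Any point of $U$ that differs from $\theta$ in finitely many coordinates can be reached within $U$ by arbitrarily small steps. Such points are dense in $U$, so the action is turbulent. ∎
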